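\documentclass[oneside, 10pt]{amsart}
\usepackage{amssymb}
\usepackage[OT2, T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\cores}{\operatorname{cores}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sel}{\operatorname{Sel}}
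\newcommand{\sep}{\mathrm{sep}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\wt}{\widetilde}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\title[Integrality and the BSD conjecture]{The Birch--Swinnerton-Dyer conjecture over function fields is an integrality statement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an abelian variety $A$ over a global function field $K$, let $Q(A)$ be the normalised leading coefficient of its $L$-function divided by its regulator. Angdinata and Melistas conjectured that $Q(E) \in \Z[\tfrac16]$ for a non-isotrivial elliptic curve $E$ with finite Tate--Shafarevich group. We consider all dimensions and assume no finiteness. We prove that $Q(A)$ is always integral away from the primes dividing the rational torsion of $A$ and its dual if and only if the full Birch--Swinnerton-Dyer conjecture holds for all abelian varieties over $K$. In particular, if the analytic order of the Tate--Shafarevich group is always an integer, then that group is always finite and the algebraic rank always equals the analytic rank. We also prove unconditionally that the torsion primes must be excluded: outside dimension one, torsion need not cancel against Tamagawa numbers or the Tate--Shafarevich group.
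\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $k = \F_q$ of characteristic $p$ and a smooth projective geometrically irreducible curve $C/k$ of genus $g$, and put $K = k(C)$. Let $A/K$ be an abelian variety of dimension $d$ with dual $A^\vee$. Its N\'eron model determines the \emph{Tamagawa number} $c(A)$, which is the product over all places of the numbers of rational components of the special fibres, and the \emph{height} $h$, which is the degree of the Hodge bundle. The torsion is measured by
$$ \tau(A) := |A(K)_\tors| \cdot |A^\vee(K)_\tors|. $$

These invariants meet in the Birch--Swinnerton-Dyer (BSD) conjecture. Let $\Reg(A)$ be the absolute determinant of the N\'eron--Tate pairing between $A(K)$ and $A^\vee(K)$ modulo torsion, where the pairing is divided by $\log q$. If $L(A, s)$ vanishes to order $r$ at $s = 1$, then
$$ Q(A) := \frac{q^{h + d(g - 1)}}{\Reg(A)} \cdot \lim_{s \to 1} \frac{L(A, s)}{(1 - q^{1 - s})^r} $$
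is a non-zero rational number, whose definition involves no conjecture. The BSD conjecture asserts that the Tate--Shafarevich group $\Sha(A)$ is finite, that $A(K)$ has rank $r$, and that
\begin{equation}
\label{eq:bsd}
Q(A) = \frac{|\Sha(A)| \cdot c(A)}{\tau(A)}.
\end{equation}

The subject of this paper is the denominator of $Q(A)$. Cancellation between torsion and Tamagawa numbers was investigated by Lorenzini \cite{Lor11}. Over function fields, Ulmer proved an integrality theorem for regulators of elliptic curves \cite[Proposition 9.1]{Ulm14}. Angdinata and Melistas \cite{AM26} found the exact divisibility that each torsion subgroup imposes on $c(E)$ for a non-isotrivial elliptic curve $E/k(t)$. They went on to conjecture that $Q(E) \in \Z[\tfrac16]$ for every non-isotrivial $E/K$, under the hypothesis that $\Sha(E)$ is finite.

\begin{remark}
That hypothesis is very strong. By theorems of Artin and Tate \cite{Tat66}, Milne \cite{Mil75}, Schneider \cite{Sch82}, Bauer \cite{Bau92}, and Kato and Trihan \cite{KT03}, the finiteness of $\Sha(A)$ and the equality of the two ranks are each equivalent to the whole BSD conjecture for $A$. Integrality of $Q(A)$ looks much weaker, since it neither mentions $\Sha(A)$ nor compares the two ranks.
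\end{remark}

Our main result is that integrality is no weaker, once it is asked of abelian varieties of all dimensions. Say that $A$ \emph{has no isotrivial factor} if it receives no non-zero homomorphism from a constant abelian variety over any finite separable extension of $K$.

\begin{theorem}
\label{thm:equivalence}
For any global function field $K$ of characteristic $p$, the following are equivalent.
\begin{enumerate}
\item The BSD conjecture holds for every abelian variety $A/K$.
\item The analytic order $\tau(A)Q(A)/c(A)$ of $\Sha(A)$ is an integer for every abelian variety $A/K$.
\item There is an integer $N \ge 1$ such that every abelian variety $A/K$ with no isotrivial factor satisfies
$$ Q(A) \in \Z\left[\tfrac{1}{N\tau(A)}\right]. $$
\item There is a prime $\ell \ne p$ such that $\ord_\ell(\tau(A)Q(A))$ is bounded below as $A$ ranges over the abelian varieties over $K$ with no isotrivial factor.
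\end{enumerate}
\end{theorem}

Condition (1) depends only on $p$, by Weil restriction. It is equivalent to the Tate conjecture for divisors on all smooth projective varieties over finite fields of characteristic $p$ \cite{Tat66, Mor19}, and so each of the other three conditions is too.

Theorem \ref{thm:equivalence} comes from an unconditional construction, which turns elements of $\Sha(A)$ into denominators for a larger abelian variety.

\begin{theorem}
\label{thm:extension}
For every abelian variety $A/K$ there is an integer $\kappa \ge 1$ with the following property. For every prime $\ell \ne p$ and every power $n$ of $\ell$, there is an exact sequence
$$ 0 \to A \to J \to B \to 0 $$
of abelian varieties over $K$ such that
\begin{enumerate}
\item $B$ has no isotrivial factor, $c(B) = 1$, and $\Sha(B)$ is finite of order prime to $\ell$;
\item $\ord_\ell \tau(J) \le \ord_\ell \kappa$;
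\item $\ord_\ell(\tau(J)Q(J)) \le \ord_\ell \kappa - \ord_\ell |\Sha(A)[n]|$.
\end{enumerate}
\end{theorem}

For instance, suppose that the BSD conjecture fails for one non-isotrivial elliptic curve over $K$. Then, for almost every $\ell$, arbitrarily high powers of $\ell$ divide the denominators of $Q(J)$ for abelian varieties $J/K$ with no isotrivial factor and with $\ell \nmid \tau(J)$.

The same construction shows that $\tau(A)$ cannot be removed from condition (3) of Theorem \ref{thm:equivalence}. Hence the conjecture of \cite{AM26} does not extend literally to abelian varieties, even over $k(t)$ and even when $\Sha$ is finite.

\begin{theorem}
\label{thm:torsion}
Let $\ell \ne p$ be a prime, and let $T$ be a finite abelian $\ell$-group. There is a principally polarised semistable abelian variety $B/K$ with no isotrivial factor, such that $B(K)[\ell^\infty] \cong T$, $c(B) = 1$, and $\Sha(B)$ is finite of order prime to $\ell$. In particular,
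$$ \ord_\ell Q(B) = -2\ord_\ell |T|. $$
\end{theorem}

The idea of Theorem \ref{thm:extension} is to make almost all of $\Sha(A)[n]$ \emph{visible} in $J$, in the sense of Mazur \cite{CM00, AS02}. A precedent is the use by Artin and Swinnerton-Dyer \cite{ASD73} of torsors of large period under an elliptic surface, which keep the zeta function but enlarge the N\'eron--Severi discriminant. Visibility alone is easy to arrange. The difficulty is to do so without introducing any $\ell$-part in $\Sha(B)$ or $c(B)$.

Section \ref{sec:surfaces} finds surfaces with no $\ell$-torsion in their Brauer groups. It combines Lefschetz pencils with Chebotarev's theorem, as do Deligne \cite[\S4.5]{Del80} and Schoen \cite{Sch98} for other purposes. Section \ref{sec:jacobians} applies this to a relative Godeaux--Serre variety \cite{Ser58} to construct $B$ when $A[n]$ is unramified. Section \ref{sec:ramification} reduces to the unramified case by deforming a split cover, a device modelled on de Jong's \cite{dJ04}. Section \ref{sec:proofs} assembles the proofs.

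We do not prove any of the four conditions of Theorem \ref{thm:equivalence}. Moreover, the dimension of $J$ is not bounded, so we do not know whether integrality for elliptic curves alone implies the BSD conjecture for them.

\section{Background}
\label{sec:background}

Throughout, $\ell \ne p$ is a prime and $n$ is a power of $\ell$. Cohomology is \'etale, a bar denotes base change to $\overline k$, and $M^\vee$ is the Cartier dual of a finite group scheme $M$. The link between $\Sha$ and $L$-functions is the following theorem.

\begin{theorem}[Kato and Trihan \cite{KT03}]
\label{thm:kt}
Let $A$ be an abelian variety over a global function field. If $\Sha(A)[\ell^\infty]$ is finite for one prime $\ell$, then the BSD conjecture holds for $A$, including the finiteness of $\Sha(A)$ and the formula \eqref{eq:bsd}.
\end{theorem}

By the Lang--N\'eron theorem, $A$ has no isotrivial factor exactly when no open subgroup of $\Gal(K^\sep/K\overline k)$ fixes a non-zero vector of $V_\ell A$.

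If $K'/K$ is finite separable and $B = \Res_{K'/K}B'$, then $B(K) = B'(K')$, $\Sha(B) = \Sha(B')$, and $V_\ell B$ is induced from $V_\ell B'$. A principal polarisation of $B'$ induces one of $B$ \cite{Mil72}. The N\'eron model of $B$ is the Weil restriction of that of $B'$ \cite[\S7.6]{BLR90}, so it has connected fibres if that of $B'$ does.

For an isogeny $\psi$ over $K$, let $z(\psi)$ be the order of the cokernel of $\psi$ on $K$-points divided by the order of its kernel on $K$-points. The next lemma is the elementary part of the isogeny calculation of Cassels and Tate \cite[\S I.7]{Mil06}.

\begin{lemma}
\label{lem:isogeny}
Let $\psi : J \to J'$ be an isogeny over $K$ of degree prime to $p$. Then
$$ \tau(J)Q(J) = \frac{z(\psi^\vee)}{z(\psi)} \cdot \tau(J')Q(J'). $$
\end{lemma}

\begin{proof}
The $L$-functions agree. So do the heights, because $\psi$ is \'etale on N\'eron models. Let $i$ and $i^\vee$ be the indices of the images of $\psi$ and $\psi^\vee$ on $K$-points modulo torsion. The two maps are adjoint for the height pairings, so $i\Reg(J') = i^\vee\Reg(J)$. Now substitute
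$$ z(\psi) = i \cdot \frac{|J'(K)_\tors|}{|J(K)_\tors|}, \qquad z(\psi^\vee) = i^\vee \cdot \frac{|J^\vee(K)_\tors|}{|J'^\vee(K)_\tors|}. $$
\end{proof}

Write $k_m$ for the extension of $k$ of degree $m$. A statement holds \emph{after an admissible extension} if, for every $e \ge 1$, it holds over $k_m$ for some $m \equiv 1 \bmod e$. Such extensions can be made one after another. By the Lang--Weil bound, a geometrically irreducible variety has a rational point after an admissible extension. This is how ``general'' objects will be chosen.

For a smooth projective variety $P/k$, Kummer theory gives a surjection $H^2(P, \mu_\ell) \to \Br(P)[\ell]$. If $\phi$ denotes Frobenius, there is also an exact sequence
\begin{equation}
\label{eq:hs}
0 \to H^1(\overline P, \mu_\ell)/(\phi - 1) \to H^2(P, \mu_\ell) \to H^2(\overline P, \mu_\ell)^{\phi} \to 0.
\end{equation}

\begin{lemma}
\label{lem:lefschetz}
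Let $P/k$ be a smooth projective variety, and let $Y \subseteq P$ be a smooth intersection of $\dim P - \dim Y$ ample divisors.
\begin{enumerate}
\item The map $H^i(\overline P, \mu_n) \to H^i(\overline Y, \mu_n)$ is bijective for $i < \dim Y$ and injective for $i = \dim Y$.
\item If $\Br(P)[\ell] = 0$ and $\dim Y \ge 3$, then $\Br(Y)[\ell] = 0$.
\item If $\Br(P)[\ell] = 0$, then there is $e \ge 1$ such that $\Br(P_{k_m})[\ell] = 0$ for all $m \equiv 1 \bmod e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the weak Lefschetz theorem. It holds because $P \setminus Y$ is smooth and is a union of $\dim P - \dim Y$ affine open subsets \cite[\S VI.7]{Mil80}. In (2), it shows by \eqref{eq:hs} that $H^2(P, \mu_\ell) \cong H^2(Y, \mu_\ell)$. In (3), take $e$ divisible by $\ell$ and by the order of $\phi$ on $H^*(\overline P, \mu_\ell)$. Restriction to $k_m$ is then bijective on both outer terms of \eqref{eq:hs}.
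\end{proof}

By (3), we may and will assume that admissible extensions preserve any vanishing of $\Br[\ell]$ already obtained. Such vanishing is produced by the following standard lemma.

\begin{lemma}
\label{lem:severi}
Let $Y/k$ be a smooth projective variety with $\Br(Y)[\ell^\infty]$ finite. There is a fibre product $P \to Y$ of Severi--Brauer schemes with $\Br(P)[\ell] = 0$.
\end{lemma}

\begin{proof}
Let $f : P \to Y$ be a Severi--Brauer scheme of positive relative dimension. Then $R^1f_*\Gm = \Z$ surjects onto $R^2f_*\mu_\ell$, so $R^2f_*\Gm$ has no $\ell$-torsion. Since $H^1(Y, \Z) = 0$, the Leray spectral sequence shows that $\Br(Y)[\ell^\infty] \to \Br(P)[\ell^\infty]$ is surjective. This map kills the class of $P$. By Gabber's theorem \cite{dJ}, every class in $\Br(Y)$ comes from a Severi--Brauer scheme. Take the fibre product of one such scheme for each element of $\Br(Y)[\ell^\infty]$.
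\end{proof}

Finally, we need one direction of the comparison of Artin and Grothendieck between Brauer groups and Tate--Shafarevich groups.

\begin{lemma}
\label{lem:sha}
Let $X \to C$ be a morphism from a smooth projective surface. Suppose that $X_K$ is a smooth geometrically connected curve with a divisor $Z$ of degree prime to $\ell$, and let $B$ be its Jacobian. If $\Br(X)[\ell] = 0$, then $\Sha(B)[\ell] = 0$.
\end{lemma}

\begin{proof}
Let $F$ be $K$ or a completion $K_v$. After localising at $\ell$, the divisor $Z$ splits both the degree map on $\Pic(X_{F^\sep})$ and the maps $H^i(F, \Gm) \to H^i(X_F, \Gm)$. The Hochschild--Serre spectral sequence therefore identifies $H^1(F, B)[\ell]$ with the subgroup of $\Br(X_F)[\ell]$ vanishing on $Z$, functorially in $F$. Thus an element of $\Sha(B)[\ell]$ is a class in $\Br(X_K)[\ell]$ that vanishes on every $X_{K_v}$. Its residues along the components of the fibres vanish, so by purity it lies in $\Br(X)[\ell] = 0$.
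\end{proof}

\section{Brauer groups of hypersurface sections}
\label{sec:surfaces}

\begin{lemma}
\label{lem:reflection}
Let $H$ be a finite-dimensional $\F_\ell$-vector space with a symmetric bilinear form. Let $\Gamma_0$ be a group of isometries generated by elements of the form $\sigma_\delta(x) = x + \langle x, \delta\rangle\delta$. Then every coset $\Gamma_0\gamma_0$ of isometries contains an element $\gamma$ with $H^\gamma \subseteq H^{\Gamma_0}$.
\end{lemma}

\begin{proof}
Choose $\gamma$ in the coset with $\dim H^\gamma$ minimal. Suppose that $\langle x, \delta\rangle \ne 0$ for some $x \in H^\gamma$ and some generator $\sigma_\delta$. Since $(\gamma - 1)H$ is orthogonal to $x$, it does not contain $\delta$. If $\sigma_\delta\gamma y = y$, then
$$ (\gamma - 1)y = -\langle\gamma y, \delta\rangle\delta, $$
so both sides vanish and $y \in H^\gamma \cap \delta^\perp$. Hence $\sigma_\delta\gamma$ has a smaller fixed space than $\gamma$, which is a contradiction.
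\end{proof}

Lemma \ref{lem:lefschetz}(2) says nothing when $\dim Y = 2$. The next result shows that its conclusion still holds for a well-chosen surface.

\begin{proposition}
\label{prop:surface}
Let $Y \subseteq \PP^N$ be a smooth projective geometrically connected threefold over $k$ with $\Br(Y)[\ell] = 0$. Let $\Omega$ be a dense open subset of the space of hypersurfaces of some degree $b \ge 2$. After an admissible extension, some member of $\Omega$ cuts out a smooth surface $X \subset Y$ with $\Br(X)[\ell] = 0$.
\end{proposition}

\begin{proof}
Since $b \ge 2$, a general pencil of such hypersurfaces is a Lefschetz pencil on $Y$ \cite[XVII, 2.5]{SGA7} and meets $\Omega$. After an admissible extension, fix one over $k$. Let $\Delta$ be its base curve and $f : Y' \to \PP^1$ the resulting fibration of the blow-up. Let $V \subseteq \PP^1$ parameterise the smooth members that lie in $\Omega$.

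Let $H$ be the group $H^2(-, \mu_\ell)$ of the geometric generic fibre, with its intersection form. Let $\Gamma_0 \subseteq \Gamma$ be the images of $\pi_1(\overline V) \subseteq \pi_1(V)$ in the isometry group of $H$. Picard--Lefschetz theory gives the following at each singular fibre; see \cite[XV]{SGA7}, and \cite[\S4.2]{Del80} for $p = 2$. Specialisation is bijective on $H^1$, and identifies $H^2$ of the fibre with $\delta^\perp$ for a vanishing cycle $\delta \in H$. The image of inertia is generated by $\sigma_\delta$, whose fixed space is $\delta^\perp$. As $\PP^1_{\overline k}$ is simply connected, it follows that $\Gamma_0$ is generated by elements $\sigma_\delta$, that $R^1f_*\mu_\ell$ is geometrically constant, and that
$$ H^0(\PP^1_{\overline k}, R^2f_*\mu_\ell) = H^{\Gamma_0}. $$

We claim that $H^{\Gamma_0}$ is the image of $H^2(\overline Y, \mu_\ell)$. Compare the Leray spectral sequence of $f$ with that of the exceptional divisor $\Delta \times \PP^1 \to \PP^1$, which degenerates. The constant sheaf $R^1f_*\mu_\ell$ injects into $H^1(\overline\Delta, \mu_\ell)$ by Lemma \ref{lem:lefschetz}(1). Hence the differential $H^{\Gamma_0} \to H^2(\PP^1_{\overline k}, R^1f_*\mu_\ell)$ vanishes, and $H^2(\overline{Y'}, \mu_\ell)$ surjects onto $H^{\Gamma_0}$. The former group is spanned by $H^2(\overline Y, \mu_\ell)$ and the exceptional divisor. The latter restricts to the class of $\OO(b)$ on a fibre, and the claim follows.

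Apply Lemma \ref{lem:reflection} to the coset of $\Gamma_0$ in $\Gamma$ lying over the Frobenius of $k$, and let $\gamma$ be the resulting element. By Chebotarev's theorem, for every large $m \equiv 1 \bmod |\Gamma|$ there is a point of $V(k_m)$ whose Frobenius over $k_m$ is conjugate to $\gamma$. Let $X/k_m$ be the corresponding surface. Every Frobenius-invariant class in $H^2(\overline X, \mu_\ell)$ then lies in the subgroup $H^2(\overline Y, \mu_\ell)$. Since $H^1(\overline Y, \mu_\ell) \cong H^1(\overline X, \mu_\ell)$, the sequence \eqref{eq:hs} gives $H^2(Y_{k_m}, \mu_\ell) \cong H^2(X, \mu_\ell)$. Thus $\Br(X)[\ell]$ is a quotient of $\Br(Y_{k_m})[\ell]$, and Lemma \ref{lem:lefschetz}(3) concludes.
\end{proof}

\begin{example}
If $Y = \PP^3$ and $b = 2$, then $\sigma_\delta$ exchanges the two rulings of a quadric, and the proof selects a non-split quadric.
\end{example}

\section{Jacobians with prescribed torsors}
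\label{sec:jacobians}

Call a flat projective morphism $P \to C$ \emph{good} if its fibres are geometrically integral and Cohen--Macaulay, and it is smooth outside a closed subset of codimension at least $3$ in $P$.

We use the following theorem of Benoist \cite[Th\'eor\`eme 0.5(i)]{Ben11}. Let $F \subseteq \PP^N$ be geometrically integral and Cohen--Macaulay. Consider the hypersurfaces of degree $b$ that do not meet $F$ in a geometrically integral divisor. They form a closed set, which has codimension at least $2$ if $b = 1$ and $\dim F \ge 3$, and also if $b \ge 3$ and $\dim F = 2$. In either case, a general hypersurface has geometrically integral intersection with every member of a flat one-parameter family of such varieties.

\begin{lemma}
\label{lem:cutting}
Let $P \to C$ be good with $\dim P \ge 3$. Let $P^\circ \subseteq P$ be an open subset, smooth over $k$, whose complement has codimension at least $4$. Let $P'$ be the blow-up of $P$ along finitely many disjoint sections contained in $P^\circ$, with exceptional divisors $E_i$. After an admissible extension, there are a projective embedding of $P'$ and a linear section $Y$ of dimension $3$ such that
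\begin{enumerate}
\item $Y$ lies over $P^\circ$, is smooth over $k$, and is good over $C$;
\item $Y$ meets the generic fibre of each $E_i \to C$ in a line.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $P^\circ$ is regular, $P \to C$ is smooth along the sections, so $P' \to C$ is good. Embed $P'$ by the pullback of a sufficiently ample line bundle on $P$, twisted by $-\sum_i E_i$. The fibres of $E_i \to C$ become linear spaces of dimension $\dim P - 2$. A general linear section therefore satisfies (2) and lies over $P^\circ$, and it is smooth by Bertini's theorem.

It remains to show that a general hyperplane section of a good scheme of dimension $a \ge 4$ is good. Its fibres are Cohen--Macaulay, and are geometrically integral by Benoist's theorem. The hyperplanes tangent to a fibre at a given smooth point have codimension $a$, so a general hyperplane has finitely many such tangencies. It also meets the non-smooth locus of the original morphism properly. The new non-smooth locus therefore has codimension at least $3$.
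\end{proof}

Let $K^\ur$ be the maximal everywhere unramified extension of $K$.

\begin{proposition}
\label{prop:jacobian}
Let $M$ be a finite \'etale commutative group scheme of $\ell$-power order over $C$. After an admissible extension $k_m/k$, there are a Jacobian $B$ over $Kk_m$ and an isogeny $\wt B \to B$ with kernel $M$ such that
\begin{enumerate}
\item $B$ is semistable, its N\'eron model has connected fibres, and $\Sha(B)[\ell] = 0$;
\item the image of the connecting map $\partial : B(Kk_m) \to H^1(Kk_m, M)$ contains the image of $H^1(C, M)$;
\item $B(K^\ur)[\ell^\infty] \cong M^\vee$ as Galois modules, and $B$ has no isotrivial factor.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T_0, \dots, T_a$ be $M$-torsors representing the elements of the finite group $H^1(C, M)$, with $T_0$ trivial. We keep the names $k$, $C$, $K$ and $T_i$ after each admissible extension.

\emph{Step 1: a threefold carrying all the torsors.} Regard $\OO_M$ and $\OO_{T_i}$ as vector bundles on $C$. Choose a line bundle $\mathcal L$ on $C$ and an integer $N \ge 4$ such that each $\OO_{T_i} \otimes \mathcal L$ is generated by $N$ global sections $s_{i1}, \dots, s_{iN}$. Let $\wt P_1$ be the product of the bundle of lines in $\OO_M^{\oplus N}$ with $\PP^a$. The group $M$ acts on the first factor by translation of functions. A non-zero element of $M$ is not a scalar on the regular representation, so the action is free outside a closed subset of codimension at least $N$.

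Put $P_1 = \wt P_1/M$, and let $P_1^\circ$ be the image of the free locus. Since $p \nmid |M|$, the fibres of $P_1 \to C$ are the quotients of those of $\wt P_1$, and are Cohen--Macaulay. Hence $P_1 \to C$ is good.

Map $x \in T_i$ to the line spanned by the $N$-tuple of functions $\mu \mapsto s_{ij}(x + \mu)$ on $M$, together with the $i$-th coordinate point of $\PP^a$. This map $T_i \to \wt P_1$ is equivariant. The $N$ functions span the regular representation, so the image lies in the free locus. We obtain disjoint sections $\sigma_i : C \to P_1^\circ$ along which the torsor $\wt P_1$ restricts to $T_i$.

Lemma \ref{lem:cutting} gives a threefold $Y_1 \subseteq P_1'$. A $K$-point on the $i$-th line extends to a section of $Y_1 \to C$ lifting $\sigma_i$. From now on, a tilde over a $P_1$-scheme denotes its pullback along $\wt P_1 \to P_1$. The variety $\wt P_1'$ is the blow-up of $\wt P_1$ along the curves $T_i$. It is smooth, projective and birational to the product of $C$ with a projective space, so its Brauer group has no $\ell$-torsion. By Lemma \ref{lem:lefschetz}(2), $\Br(\wt Y_1)[\ell] = 0$. As $\wt Y_1 \to Y_1$ is finite \'etale of degree $|M|$, the group $\Br(Y_1)[\ell^\infty]$ is killed by $|M|$, and is therefore finite.

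\emph{Step 2: removing the Brauer group.} Let $P_2$ be the product of $\PP^a$ with the scheme over $Y_1$ given by Lemma \ref{lem:severi}. Then $P_2$ is smooth over $k$ and good over $C$, and $\Br(P_2)[\ell] = 0$. Since $\Br(C) = 0$, the chosen sections of $Y_1$ lift to $P_2$, and the factor $\PP^a$ lets us make the lifts disjoint. Apply Lemma \ref{lem:cutting} again, followed by Lemma \ref{lem:lefschetz}(2). This gives a smooth threefold $Y_2$, good over $C$, with $\Br(Y_2)[\ell] = 0$. Its generic fibre contains lines $\Lambda_i$ that are contracted to the $K$-points $\sigma_i$ of $P_1$.

\emph{Step 3: the surface.} Fix $b \ge 3$ with $b \equiv 1 \bmod \ell|M|$. A general hypersurface section $X \subset Y_2$ of degree $b$ has the following properties.
\begin{itemize}
\item It avoids the finitely many points at which $Y_2 \to C$ is not smooth.
\item Its fibres over $C$ are geometrically integral, by Benoist's theorem.
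\item Its fibres have only finitely many singular points in total, and these are nodes. Indeed, $\OO(b)$ separates $2$-jets, so at a given point a singularity of the fibre has codimension $3$, and one worse than a node has codimension $4$.
\item It meets each $\Lambda_i$ transversally, in a divisor $Z_i$ of degree $b$ on $X_K$.
\end{itemize}
By Proposition \ref{prop:surface}, we can choose such an $X$ that is smooth and has $\Br(X)[\ell] = 0$. Let $B$ be the Jacobian of $X_K$. Its N\'eron model is $\Pic^0_{X/C}$ \cite[Theorem 9.5/1]{BLR90}, whose fibres are connected and semiabelian. Together with Lemma \ref{lem:sha}, this proves (1).

The morphism $\wt X \to C$ is a composite of Severi--Brauer schemes, blow-ups along smooth curves, and inclusions as in Lemma \ref{lem:lefschetz} of subvarieties of dimension at least $2$. Each of these preserves $H^0$ and $H^1$, also after a finite \'etale base change. Thus every connected finite \'etale cover $D \to \overline C$ satisfies
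\begin{equation}
\label{eq:h1}
H^i(\wt X \times_C D, \mu_n) = H^i(D, \mu_n), \qquad i = 0, 1.
\end{equation}
The Stein factorisation of $\wt X \to C$ is \'etale over $C$, because the fibres are geometrically reduced. By the case $i = 0$ it is trivial, so $\wt X_K$ is geometrically connected.

\emph{Step 4: the isogeny.} The kernel of $\Pic(X_{K^\sep}) \to \Pic(\wt X_{K^\sep})$ is now $M^\vee$. The dual of $B \to B/M^\vee$ is an isogeny $\wt B \to B$ with kernel $M$. We normalise this identification so that, over $K^\sep$, the isogeny pulls back to $\wt X$ along an Abel--Jacobi map. Define $\iota : X_K \to B$ by $\iota(x) = [bx - Z_0]$. Since $b \equiv 1 \bmod |M|$, the torsors $\iota^*\wt B$ and $\wt X_K$ are isomorphic over $K^\sep$, so they differ by a constant class $\alpha \in H^1(K, M)$. For a closed point $x$ of $Z_i$, this gives $\partial(\iota(x)) = [T_i] + \alpha$ over the residue field $K(x)$. Connecting maps commute with corestriction, so summing over $x$ yields
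$$ b \cdot \partial([Z_i - Z_0]) = b([T_i] + \alpha). $$
The case $i = 0$ shows that $\alpha = 0$. Hence $\partial([Z_i - Z_0]) = [T_i]$, which proves (2).

\emph{Step 5: the torsion.} The module $M^\vee$ is unramified, so it lies in $B(K^\ur)$. Conversely, let $x \in B(K^\ur)[n]$. By Tsen's theorem, $x$ is the class of a line bundle $\mathcal N$ on $X \times_C D$, for some $D$ as in \eqref{eq:h1}. All fibres are integral, so $\mathcal N^{\otimes n}$ is the pullback of a line bundle $\mathcal N_0$ on $D$. Intersecting with the closure of $Z_0$ shows that $n$ divides $b\deg\mathcal N_0$. Thus $\mathcal N_0$ has an $n$-th root, and we may assume that $\mathcal N^{\otimes n}$ is trivial. By \eqref{eq:h1}, the pullback of $\mathcal N$ to $\wt X \times_C D$ comes from $D$. Hence $x \in M^\vee$.

Finally, consider the subspace of $V_\ell B$ of vectors fixed by some open subgroup of $\Gal(K^\sep/K\overline k)$. Every inertia group acts on it both unipotently and through a finite quotient, and hence trivially. It is therefore fixed by $\Gal(K^\sep/K^\ur)$. Since $B(K^\ur)[\ell^\infty]$ is finite, the subspace is zero. This proves (3).
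\end{proof}

\section{Removing ramification}
\label{sec:ramification}

Proposition \ref{prop:jacobian} does not apply to $A[n]$ when it is ramified. An extension that removes the ramification may have degree divisible by $n$, so restriction followed by corestriction can lose every cohomology class. The next result chooses the extension so that the required classes are still corestrictions.

\begin{proposition}
\label{prop:norm}
Let $A/K$ be a semistable abelian variety. There is a finite set $S$ of places, containing the bad places of $A$, with the following property. For every $\ell$ and $n$, there is a finite separable extension $K'/K$, with smooth projective curve $C'$, such that $M = A[n]$ satisfies
\begin{enumerate}
\item $M$ extends to a finite \'etale group scheme over $C'$;
\item $M^\vee(K') = M^\vee(K)$;
\item every class in $H^1(K, M)$ that is unramified outside $S$ and trivial at the places in $S$ is the corestriction of a class in $H^1(C', M)$.
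\end{enumerate}
\end{proposition}

\begin{proof}
By Riemann--Roch, there is a non-constant $u \in K$ whose poles are simple and include all the bad places. Let $S$ be its set of poles, and let $j : U \to C$ be the complement of $S$. The classes in (3) form the image of the finite group $H^1_c(U, M) = H^1(C, j_!M)$.

Let $\rho : \mathcal U \to U \times \A^1$ be the finite flat cover
$$ y^n = 1 + su, $$
where $s$ is the coordinate on $\A^1$. On $C \times \A^1$, consider the constructible sheaf $\mathcal F = j_!\rho_*M$ and the trace map $\mathcal F \to j_!M$. Both commute with base change on $\A^1$ \cite[XVII, 6.2.3]{SGA4}. Over $s = 0$, the cover is \'etale and has the section $y = 1$. So every $\xi \in H^1(C, j_!M)$ is the trace of a class in $H^1(C \times \{0\}, \mathcal F)$.

Apply proper base change to both $\mathcal F$ and $j_!M$ over the henselisation of $\A^1$ at $0$. Each of these finitely many classes extends, and its trace is the pullback of $\xi$. Passing to a finite level, we find a connected \'etale neighbourhood $W \to \A^1$, with a $k$-point over $0$, such that the pullback of every $\xi$ to $C \times W$ is the trace of a class in $H^1(C \times W, \mathcal F)$.

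The function $u$ is separable, so $1 + su$ has a simple zero for all but finitely many $s \in \overline k^\times$. The smooth curve $W$ is geometrically connected, since it has a $k$-point. Hence it has a $k_m$-point over such an $s$, for some $m \equiv 1 \bmod |M|!$. Put
$$ K' = Kk_m\bigl(\sqrt[n]{1 + su}\bigr). $$
This is totally ramified of degree $n$ over $Kk_m$ at every place above $S$. By semistability, inertia at these places acts on $M$ through its cyclic tame quotient of order $n$. This proves (1).

The extension $K'/Kk_m$ is also totally ramified at a place outside $S$, where $M^\vee$ is unramified. Hence $M^\vee(K') = M^\vee(Kk_m)$. This equals $M^\vee(K)$ by the congruence on $m$, which proves (2).

Finally, specialising to the chosen point of $W$ shows that $\xi$, restricted to $Kk_m$, is the trace of a class in $H^1_c(\mathcal U_s, M)$. Pull this class back to the normalisation of $\mathcal U_s$, which is open in $C'$, and let $\xi'$ be its image in $H^1(C', M)$. At the generic point the trace is corestriction, so $\cores_{K'/K}\xi' = m\xi = \xi$. This proves (3).
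\end{proof}

\section{Proofs of main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
Call a rational number depending on $\ell$ and $n$ \emph{bounded} if its $\ell$-adic valuation is at most that of some positive integer depending only on $A$.

Fix a finite separable extension $K_1/K$, of degree $d_1$, over which $A$ is semistable. Let $S_1$ be the set given by Proposition \ref{prop:norm} over $K_1$, and let $S$ be the set of places of $K$ below $S_1$. These choices do not depend on $\ell$ or $n$.

Put $M = A[n]$, and let $\Sigma \subseteq \Sel_n(A)$ consist of the Selmer classes that are trivial at the places in $S$. Its index divides
$$ \prod_{v \in S} |A(K_v)/nA(K_v)| = \prod_{v \in S} |A(K_v)[n]|, $$
which is bounded because $A(K_v)$ has finite prime-to-$p$ torsion. Next, consider the exact sequence
$$ 0 \to A(K)/nA(K) \to \Sel_n(A) \to \Sha(A)[n] \to 0. $$
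The group $A(K)$ is finitely generated, and the prime-to-$p$ part of $\Sha(A)[d_1]$ is finite. Hence $|\Sel_n(A)[d_1]|$ is bounded, and therefore so is
\begin{equation}
\label{eq:sigma}
\frac{|A(K)/nA(K)| \cdot |\Sha(A)[n]|}{|d_1\Sigma|}.
\end{equation}

Let $K'/K_1$ be given by Proposition \ref{prop:norm}. Apply Proposition \ref{prop:jacobian} to $M$ over $C'$. It gives a constant field extension $F/K'$ of degree congruent to $1$ modulo $|M|!$, and an isogeny $\wt B_0 \to B_0$ over $F$. Put $B = \Res_{F/K}B_0$. Then $B$ has no isotrivial factor, $c(B) = 1$ and $\Sha(B)[\ell] = 0$. Theorem \ref{thm:kt} gives (1), together with
\begin{equation}
\label{eq:unit}
\ord_\ell(\tau(B)Q(B)) = 0.
\end{equation}
Moreover, $B$ is principally polarised and
$$ B(K)[\ell^\infty] \cong M^\vee(F) = M^\vee(K') = A^\vee(K_1)[n], $$
so $\tau(B)$ is bounded.

The isogeny $\Res_{F/K}\wt B_0 \to B$ has kernel $\Res_{F/K}M$. Pushing out along the trace $\Res_{F/K}M \to M$ gives an extension of group schemes
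$$ 0 \to M \to \wt B \to B \to 0, $$
whose connecting map on $B(K) = B_0(F)$ is $\cores_{F/K} \circ\, \partial$. Let $\xi \in \Sigma$. By Proposition \ref{prop:norm}(3), its restriction to $K_1$ is $\cores_{K'/K_1}\xi'$ for some $\xi' \in H^1(C', M)$. By Proposition \ref{prop:jacobian}(2), the restriction of $\xi'$ to $F$ is $\partial(x)$ for some $x \in B_0(F)$. Then $\cores_{F/K}\partial(x) = [F : K']d_1\xi = d_1\xi$. So the image of the connecting map contains $d_1\Sigma$.

Let $J = (A \times \wt B)/M$, where $M$ is embedded antidiagonally. This is an extension of $B$ by $A$, and hence an abelian variety. Its dual is an extension of $A^\vee$ by $B^\vee$. Thus $\tau(J)$ divides $\tau(A)\tau(B)$, which proves (2).

Multiplication by $n$ on $A$ and the projection $\wt B \to B$ define an isogeny $\psi : J \to A \times B$ with kernel $M$. On $B(K)$, its connecting map is the one just considered. Therefore
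$$ z(\psi) \ge \frac{|d_1\Sigma|}{|A(K)[n]|}. $$
The dual isogeny $\psi^\vee : A^\vee \times B^\vee \to J^\vee$ is the identity on the subvariety $B^\vee$, and induces multiplication by $n$ on the quotient $A^\vee$. Its cokernel on $K$-points thus injects into $A^\vee(K)/nA^\vee(K)$, so
$$ z(\psi^\vee) \le |A^\vee(K)/nA^\vee(K)|. $$
All terms in these two inequalities are powers of $\ell$. Since $A(K)$ and $A^\vee(K)$ have the same rank, the boundedness of \eqref{eq:sigma} shows that
$$ \frac{z(\psi^\vee)}{z(\psi)} \cdot |\Sha(A)[n]| $$
is bounded. By Lemma \ref{lem:isogeny} and \eqref{eq:unit},
$$ \ord_\ell(\tau(J)Q(J)) = \ord_\ell(\tau(A)Q(A)) + \ord_\ell\frac{z(\psi^\vee)}{z(\psi)}, $$
which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equivalence}]
Condition (1) implies (2) by \eqref{eq:bsd}. Condition (2) makes $\tau(A)Q(A)$ an integer, so it implies (3) and (4).

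Now suppose that (1) fails. The finiteness of $\Sha[\ell^\infty]$ is invariant under isogeny, so by Theorem \ref{thm:kt} the conjecture fails for a simple abelian variety $A/K$. Suppose that $A$ had an isotrivial factor. Taking Galois conjugates, $A$ would be a quotient of a constant abelian variety over a finite Galois extension of $K$. Constant abelian varieties have finite Tate--Shafarevich groups \cite{Mil68}, and the finiteness of $\Sha[\ell^\infty]$ passes to isogeny factors and descends along finite separable extensions. This contradicts Theorem \ref{thm:kt}, so $A$ has no isotrivial factor.

By Theorem \ref{thm:kt} again, $\Sha(A)[\ell^\infty]$ is infinite for every $\ell \ne p$. Since $\Sha(A)[\ell]$ is finite, it follows that $n$ divides $|\Sha(A)[n]|$ for every power $n$ of $\ell$. The abelian varieties $J$ of Theorem \ref{thm:extension} have no isotrivial factor, and satisfy
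$$ \ord_\ell(\tau(J)Q(J)) \le \ord_\ell\kappa - \ord_\ell n. $$
Letting $n$ grow shows that (4) fails for every $\ell \ne p$. Given $N \ge 1$, take $\ell \nmid pN\kappa$ and $n = \ell$. Then $\ell \nmid N\tau(J)$ and $\ord_\ell Q(J) < 0$, so (3) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
Apply Proposition \ref{prop:jacobian} to the Cartier dual of the constant group scheme $T$, and let $B$ be the Weil restriction to $K$ of the resulting Jacobian. It is principally polarised, and it is semistable because $Kk_m/K$ is unramified. It has no isotrivial factor, and satisfies $B(K)[\ell^\infty] \cong T$, $c(B) = 1$ and $\Sha(B)[\ell] = 0$. By Theorem \ref{thm:kt}, $\Sha(B)$ is finite and \eqref{eq:bsd} holds, so $\ord_\ell Q(B) = -\ord_\ell\tau(B) = -2\ord_\ell|T|$.
\end{proof}

\end{document}
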